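\documentclass[a4paper,11pt]{article}
\usepackage[T1]{fontenc}
\usepackage[margin=1in]{geometry}
\usepackage{mathtools,amsthm,amssymb,hyperref}

\newcommand{\E}{\mathbb{E}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\bX}{\mathbf{X}}
\newcommand{\bY}{\mathbf{Y}}
\newcommand{\bW}{\mathbf{W}}
\newcommand{\bZ}{\mathbf{Z}}
\newcommand{\bmm}{\mathbf{m}}
\newcommand{\cS}{\mathcal{S}_K^+}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\mmse}{mmse}
\DeclareMathOperator{\KL}{KL}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}

\title{Mutual information for symmetric tensor estimation\\ up to the critical rank}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study the estimation of a symmetric tensor of order $p$, side $n$ and growing rank $K$ in Gaussian noise. For every $p\ge2$ and a broad class of priors, we prove that the variational formula for the mutual information, known at fixed rank, remains valid as long as $K=o(n^{p-1})$. For factors with centered i.i.d.\ entries, we show that the rank-one formula holds if and only if $K=o(n^{p-1})$. The case $p=2$ settles the sublinear-rank conjecture for the spiked Wigner model. For non-centered entries we find a different formula between each two consecutive powers of $n$. The main tool is a concentration theorem for the overlap matrix that applies even when this matrix has far more entries than the signal.
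\end{abstract}

\section{Introduction}

Tensor factorization writes a multiway array as a sum of rank-one terms. One advantage of tensors over matrices is that these terms can be identifiable when their number $K$ is much larger than the side $n$. The factors contain $nK$ parameters and a tensor of order $p$ has about $n^p$ entries, so the natural limit on the rank is $K\asymp n^{p-1}$.

The statistical limits of the problem are usually studied in the spiked tensor model \cite{RM}, through the mutual information between the factors and the noisy tensor. At fixed rank this quantity is well understood. It was computed for matrices in \cite{BDM,LM} and for rank-one tensors in \cite{LML,BM}. Luneau, Barbier and Macris \cite{LBM} treated every fixed rank when $p$ is even. Chen, Mourrat and Xia \cite{CMX} then obtained a sup-inf formula for all orders, and further fixed-rank models are solved in \cite{RR}.

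Much less is known when the rank grows. For $p=2$, Reeves \cite{Reeves} proved a matrix variational formula for $K=O(n^\alpha)$, $\alpha<1/20$. For centered i.i.d.\ entries, a replica computation \cite{PBM} predicts that the rank-one formula persists at sublinear rank. Barbier, Ko and Rahman \cite{BKR} conjectured this for all $K=o(n)$. They proved it for $K=o(\sqrt{\ln n})$, assuming among other things that there is at most one phase transition. The full range $K=o(n)$ is known for rotationally invariant matrix priors \cite{HK}. For $p\ge3$, Morsi and Rahman \cite{MR} recently obtained the reduction to rank one at fixed $K$ and even $p$, under a similar hypothesis on phase transitions. The detection threshold was located in \cite{CHL} for $K=o(n^{(p-2)/4})$.

In this work we prove the variational formula for all orders and all ranks $K=o(n^{p-1})$. We deduce the reduction to rank one without any hypothesis on phase transitions, and we show that this range of ranks is optimal at every signal-to-noise ratio.

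The obstacle is the $K\times K$ overlap matrix. The concentration arguments of \cite{Barbier,LBM} perturb its entries one at a time and lose powers of $K$. Two ingredients replace them. First, we show that a single scalar perturbation makes the overlap concentrate against any bounded test matrix that depends on the system through only $o(nK)$ nats. Second, we use the exchangeability of the rows to express the derivative of the free entropy through test matrices of this kind, built from about $K^{1/(p-1)}$ rows. The first step combines two classical ideas, pinning \cite{Montanari} and Marton's coupling \cite{Marton}. The interpolation is adaptive in the sense of \cite{BM}, and our use of convexity and of the semidefinite order follows \cite{Reeves,CMX}.

Section~\ref{sec:model} states the results. Section~\ref{sec:interp} sets up the interpolation and Section~\ref{sec:bounds} derives the matching bounds. The two new ingredients are in Sections~\ref{sec:conc} and~\ref{sec:derivative}. Section~\ref{sec:iid} treats i.i.d.\ entries and Section~\ref{sec:discussion} discusses what remains open. Two routine arguments are deferred to the appendices.

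\section{Growing-rank symmetric tensor factorization}\label{sec:model}

Fix $p\ge2$ and $\lambda>0$. Let $\bX$ be an $n\times K$ matrix whose rows $X_1,\dots,X_n\in\R^K$ are i.i.d.\ with law $P$. For $1\le i_1\le\dots\le i_p\le n$ we observe
\begin{equation}\label{model}
Y_i=\sqrt{\frac{\lambda(p-1)!}{n^{p-1}}}\sum_{k=1}^KX_{i_1k}\cdots X_{i_pk}+Z_i ,
\end{equation}
where the $Z_i$ are independent standard Gaussians. We write $|\cdot|$ for the Euclidean or Frobenius norm, $\|\cdot\|$ for the operator norm, $\circ$ for the Hadamard product and $\cS$ for the cone of positive semidefinite matrices. Let $X\sim P$ and $\Sigma=\E XX^T$. Our hypotheses involve a constant $L$.
\begin{itemize}
\item[(H1)] $\|\Sigma\|\le L$, and every coordinate of $X$ has $(2p)$th moment at most $L$.
\item[(H2)] For every probability measure $\nu$ on $\R^K$, the quadratic Wasserstein distance satisfies
\[
W_2^2(\nu,P)\le L\Big(\KL(\nu|P)+\sqrt{K\KL(\nu|P)}\Big).
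\]
\end{itemize}
Hypothesis (H2) holds with $L$ independent of $K$ if $X$ consists of independent blocks of bounded diameter \cite{Marton}. It also holds if $P$ satisfies a logarithmic Sobolev inequality with a bounded constant \cite{OV}. The coordinates need not be independent or identically distributed.

For $R,S\in\cS$ and $Z\sim\mathcal N(0,I_K)$ define
\[
\psi(R)=\tfrac12\Tr(R\Sigma)-I(X;\sqrt RX+Z),\qquad H(S)=\frac{\lambda}{2p}\sum_{k,l=1}^KS_{kl}^p,
\]
and
\begin{equation}\label{formula}
\cF(P)=\sup_{S\in\cS}\ \inf_{R\in\cS}\Big\{\psi(R)-\tfrac12\Tr(RS)+H(S)\Big\},\qquad \cI(P)=H(\Sigma)-\cF(P).
\end{equation}
Since $0\le\psi(R)\le\frac12\Tr(R\Sigma)$, only matrices $S\preceq\Sigma$ contribute to the supremum.

\begin{theorem}[Mutual information at growing rank]\label{th:main}
Assume (H1) and (H2). There is a constant $C=C(p,\lambda,L)$ such that, for all $n$ and $K$,
\[
\Big|\frac{I(\bX;\bY)}{nK}-\frac{\cI(P)}K\Big|\le C\Big(\frac{K^{1/(p-1)}}n\Big)^{1/192}.
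\]
\end{theorem}

\noindent\textbf{Remark.} If $p$ is even or $K=1$, then (Appendix~\ref{app:convex})
\begin{equation}\label{supformula}
\cF(P)=\sup_{S\in\cS}\Big\{\psi\big(\lambda S^{\circ(p-1)}\big)-\frac{\lambda(p-1)}{2p}\sum_{k,l}S_{kl}^p\Big\}.
\end{equation}
Thus the formula of \cite{LBM} holds unchanged for $K=o(n^{p-1})$. For odd $p$ one needs the form \eqref{formula}, which is that of \cite{CMX}. Indeed, for $P$ uniform on $\{\pm1\}^2$ and $S=q\left(\begin{smallmatrix}1&-1\\-1&1\end{smallmatrix}\right)$, the expression in \eqref{supformula} diverges as $q\to\infty$.

\medskip
In the next two theorems $P=P_0^{\otimes K}$, where $P_0$ is a fixed law on $\R$ with mean $\mu$, variance $v>0$ and finite $(2p)$th moment. We assume nothing else on $P_0$.

\begin{theorem}[Exact range of the rank-one formula]\label{th:iid}
Let $\mu=0$, and let $K=K_n$ be any sequence of positive integers. Then
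\[
\lim_{n\to\infty}\frac{I(\bX;\bY)}{nK}=\cI(P_0)\qquad\text{if and only if}\qquad \frac K{n^{p-1}}\to0 .
\]
\end{theorem}

\begin{theorem}[Non-centered entries]\label{th:mean}
Let $h\in\{1,\dots,p-1\}$, and assume $K/n^{h-1}\to\infty$ and $K/n^h\to0$. Let $\psi_0$ be the function $\psi$ of the law $P_0$ shifted to have mean zero, and put
$\xi(q)=\frac\lambda{2p}\sum_{s=h+1}^p\binom ps\mu^{2(p-s)}q^s$. Then
\[
\lim_{n\to\infty}\frac{I(\bX;\bY)}{nK}=\xi(v)-\sup_{q\ge0}\big\{\psi_0(2\xi'(q))-q\xi'(q)+\xi(q)\big\}.
\]
\end{theorem}

The mutual information is concave in $\lambda$. By the I-MMSE relation \cite{GSV}, these limits therefore give the asymptotic minimum mean-square error on the tensor for all but countably many $\lambda$.

For the proofs we discard entries with repeated indices. We also allow several orders at once, as Theorem~\ref{th:mean} requires. Fix $2\le p_0\le p$ and $\lambda_{p_0},\dots,\lambda_p\ge0$. For $u\subseteq[n]$ let $w_u=\sum_k\prod_{j\in u}X_{jk}$, and set
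\begin{equation}\label{mixed}
\bW^{(s)}=\sqrt{\frac{\lambda_s(s-1)!}{n^{s-1}}}\,(w_u)_{|u|=s},\qquad \bW=(\bW^{(s)})_{s=p_0}^p,\qquad H(S)=\sum_{s=p_0}^p\frac{\lambda_s}{2s}\sum_{k,l}S_{kl}^s .
\end{equation}
We define $\cF$ and $\cI$ by \eqref{formula} with this $H$. The \emph{pure model} is the case $p_0=p$, $\lambda_p=\lambda$. From now on, constants $C$ and $O(\cdot)$ depend only on $p$, the $\lambda_s$ and $L$, and
\[
\eps=K^{1/(p_0-1)}/n,\qquad \eta=\eps^{1/192}.
\]
Let $J=I(\bX;\bW+\bZ)$, with $\bZ$ standard Gaussian. The free entropy is $f_n=\frac1n\big(\frac12\E|\bW|^2-J\big)$. For $0\preceq S\preceq\Sigma$ and $s\ge2$ we have $\sum_{k,l}|S_{kl}|^s\le L^{s-2}|S|^2\le L^sK$. Computing $\E|\bW|^2$ therefore gives
\begin{equation}\label{link}
J/n=H(\Sigma)-f_n+O(K/n).
\end{equation}
In the pure model $0\le I(\bX;\bY)-J\le CK\sqrt n$ (Appendix~\ref{app:diag}). So Theorem~\ref{th:main} is a consequence of the following two bounds.

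\begin{theorem}[Lower bound on the free entropy]\label{th:lower}
Under (H1) and (H2), $f_n\ge\cF(P)-CK\eta$.
\end{theorem}

\begin{theorem}[Upper bound on the free entropy]\label{th:upper}
Under (H1) and (H2), $f_n\le\cF(P)+CK\eta$.
\end{theorem}

Both $f_n$ and $\cF(P)$ lie in $[0,CK]$. In Sections~\ref{sec:interp}--\ref{sec:derivative} we may therefore assume $\eps\le1/(4p)$, in addition to (H1) and (H2).

\section{Adaptive path interpolation}\label{sec:interp}

We recall three facts on Gaussian channels \cite{GSV,PP,RPD}. Let $\zeta$ be a random vector with finite fourth moments. Let $M$ be its conditional covariance given $\sqrt\Gamma\zeta+Z$, where $\Gamma\succeq0$ is the signal-to-noise ratio (SNR).
\begin{itemize}
\item[(G1)] Two observations with independent noises and SNRs $\Gamma,\Gamma'$ are equivalent to one with SNR $\Gamma+\Gamma'$. In particular $\E M$ is nonincreasing in $\Gamma$ for the semidefinite order.
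\item[(G2)] The function $\Gamma\mapsto I(\zeta;\sqrt\Gamma\zeta+Z)$ is concave and $\mathcal C^1$, with gradient $\frac12\E M$. At $\Gamma\succ0$, its second derivative in a direction $A$ is $-\frac12\E\Tr(AMAM)$.
\item[(G3)] $|I(\zeta;\zeta+Z)-I(\zeta';\zeta'+Z)|\le(\|\zeta\|_{L^2}+\|\zeta'\|_{L^2})\|\zeta-\zeta'\|_{L^2}$.
\end{itemize}
Fact (G3) follows from (G2) applied to the pair $(\zeta,\zeta')$, by differentiating along the segment from $\zeta$ to $\zeta'$.

For $t\in[0,1]$ and $R\in\cS$, consider the data and the interpolating free entropy
\begin{gather*}
D_{t,R}=\big(\sqrt{1-t}\,\bW+\bZ,\ \bX\sqrt R+\widetilde\bZ\big),\\
f(t,R)=\frac{1-t}{2n}\E|\bW|^2+\frac12\Tr(R\Sigma)-\frac1nI(\bX;D_{t,R}),
\end{gather*}
where $\widetilde\bZ$ is an independent standard Gaussian matrix. Then $f(0,0)=f_n$ and $f(1,R)=\psi(R)$. The mean overlap is
\[
S(t,R)=\E\big[\E[X_1|D_{t,R}]\,\E[X_1|D_{t,R}]^T\big],\qquad 0\preceq S(t,R)\preceq\Sigma .
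\]
The data form a Gaussian channel for $(\bW,\bX)$ whose SNR is affine in $(t,R)$. Hence $f$ is jointly convex, $S$ is continuous and nondecreasing in $R$, and
\begin{equation}\label{derivatives}
\nabla_Rf=\tfrac12S(t,R),\qquad \partial_tf=-\frac1{2n}\E\big|\E[\bW|D_{t,R}]\big|^2 .
\end{equation}
Set $\Lambda=\sum_s\frac{\lambda_s}2(2L)^{s-1}$. Since $S^{\circ a}$ is a principal submatrix of $S^{\otimes a}$,
\begin{equation}\label{gradH}
0\preceq\nabla H(S)\preceq\Lambda I\qquad\text{for }0\preceq S\preceq2LI .
\end{equation}
The following estimate is the core of the paper. It is proved in Section~\ref{sec:derivative}.

\begin{proposition}[Time-derivative]\label{prop:derivative}
For all $t\in[0,1]$ and $0\preceq R\preceq2\Lambda I$,
\[
\int_0^1\big|\partial_tf(t,R+rI)+H\big(S(t,R+rI)\big)\big|\,dr\le CK\eta^2 .
\]
\end{proposition}

Write $\E_r$ for the average over $r$ uniform in $[0,\eta]$, and let $\bar S(t,R)=\E_rS(t,R+rI)$.

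\begin{proposition}[Sum-rule]\label{prop:sumrule}
For every $\mathcal C^1$ path with $R(0)=0$ and $0\preceq R(t)\preceq2\Lambda I$,
\[
f_n=\psi(R(1))+\int_0^1\Big\{\E_rH\big(S(t,R(t)+rI)\big)-\tfrac12\Tr\big(R'(t)\bar S(t,R(t))\big)\Big\}dt+O(K\eta).
\]
\end{proposition}

\begin{proof}
Integrate the derivative of $t\mapsto\E_rf(t,R(t)+rI)$, using \eqref{derivatives} and Proposition~\ref{prop:derivative}. At the two endpoints, the shift by $rI$ changes $f$ by at most $LK\eta/2$.
\end{proof}

\section{Matching bounds}\label{sec:bounds}

\subsection{Lower bound: proof of Theorem~\ref{th:lower}}

The function $H$ need not be convex, but Jensen's inequality holds along nondecreasing families. Let $A_r,B_r\in\cS$ be nondecreasing in $r$. The Schur product theorem gives $(A_r-A_{r'})\circ(B_r-B_{r'})\succeq0$, so that $\E_r[A_r\circ B_r]\succeq\E_rA_r\circ\E_rB_r$. By induction $\E_r[A_r^{\circ s}]\succeq(\E_rA_r)^{\circ s}$. Summing the entries, we get
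\begin{equation}\label{jensen}
\E_rH\big(S(t,R+rI)\big)\ge H\big(\bar S(t,R)\big).
\end{equation}

Fix $0\preceq S_0\preceq\Sigma$. Let $\chi(x)=\min(1,x_+/\eta)$ act on symmetric matrices through their eigenvalues, and choose a solution of
\[
R'(t)=2\Lambda\,\chi\big(S_0-\bar S(t,R(t))\big),\qquad R(0)=0 .
\]
Extend the right-hand side to all symmetric $R$ by replacing $R$ with its positive part. It is continuous and lies between $0$ and $2\Lambda I$. So Peano's theorem gives a solution on $[0,1]$, and Proposition~\ref{prop:sumrule} applies to it.

Abbreviate $\bar S=\bar S(t,R(t))$. We have $S_0\preceq\bar S+(S_0-\bar S)_+\preceq2LI$. By \eqref{gradH} and the inequality $x_+\le x\chi(x)+\eta$,
\[
H(S_0)-H(\bar S)\le\Lambda\Tr(S_0-\bar S)_+\le\tfrac12\Tr\big(R'(t)(S_0-\bar S)\big)+\Lambda K\eta .
\]
Together with \eqref{jensen}, this bounds the integrand of the sum-rule from below by $H(S_0)-\frac12\Tr(R'(t)S_0)-\Lambda K\eta$. Hence
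\[
f_n\ge\psi(R(1))-\tfrac12\Tr(R(1)S_0)+H(S_0)-CK\eta .
\]
Bound the right-hand side by the infimum over $R$, then take the supremum over $S_0$. \hfill$\square$

\subsection{Upper bound: proof of Theorem~\ref{th:upper}}

By Proposition~\ref{prop:derivative} there is $r\in[0,\eta]$ such that $S=S(0,rI)$ satisfies $|\partial_tf(0,rI)+H(S)|\le CK\eta$. For every $R\in\cS$, the convexity of $f$ gives
\[
\psi(R)=f(1,R)\ge f(0,rI)+\partial_tf(0,rI)+\tfrac12\Tr\big((R-rI)S\big).
\]
Since $f(0,rI)\ge f_n$, we obtain
\begin{equation}\label{upper}
f_n\le\inf_{R\in\cS}\Big\{\psi(R)-\tfrac12\Tr(RS)\Big\}+H(S)+CK\eta,\qquad S=S(0,rI).
\end{equation}
The right-hand side is at most $\cF(P)+CK\eta$. \hfill$\square$

\section{Concentration of the overlap matrix}\label{sec:conc}

Fix $t\in[0,1]$ and $0\preceq R\preceq2\Lambda I$. Write $\mmse(\bX|D)=\E|\bX-\E[\bX|D]|^2$ and set
\[
\rho=\eps^{1/16},\qquad D_r=D_{t,R+rI},\qquad e(r)=\frac{\mmse(\bX|D_r)}{nK},
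\]
and, for $r\ge2\rho$,
\[
\gamma(r)=\sqrt{e(r-2\rho)-e(r+\rho)+\rho}.
\]
Proposition~\ref{prop:derivative} is trivial if $2\rho>1$, because its integrand is at most $CK$. So assume $2\rho\le1$. As $e$ is nonincreasing with values in $[0,L]$,
\begin{equation}\label{gamma}
\int_{2\rho}^1\gamma(r)\,dr\le\sqrt{(3L+1)\rho}\le C\eps^{1/32}.
\end{equation}
Now fix $r\in[2\rho,1]$, and put $D=D_r$ and $S=S(t,R+rI)$. Let $\bX'$ be a conditionally independent copy of $\bX$ given $D$. The overlap matrix $\bX^T\bX'/n$ has expectation $S$.

\begin{theorem}[Concentration against test matrices of low information]\label{th:conc}
Let $\Theta$ be a random vector with $I(\Theta;\bX,\bX',D)\le2pL\,\eps nK$. Let $A$ be a $K\times K$ matrix that is a function of $\Theta$, with $\|A\|\le1$. Then
\[
\Big|\frac1n\sum_{j=1}^n\E X_j^TAX_j'-\E\Tr(AS)\Big|\le CK\gamma(r).
\]
\end{theorem}

\subsection{Two preliminary lemmas}

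The first lemma is a form of the pinning argument. It allows arbitrary side information.

\begin{lemma}\label{lem:pin}
Let $T,\Theta$ be any random vectors and $U=\sqrt\rho\,\bX+G$, with $G$ standard Gaussian and independent of $(\bX,T,\Theta)$. Then
\[
\mmse(\bX|T,U)\le\mmse(\bX|T,\Theta)+\frac2\rho I(\bX;\Theta|T).
\]
\end{lemma}

\begin{proof}
Apply (G1) and (G2) conditionally, and use the chain rule in between:
\begin{align*}
\tfrac\rho2\mmse(\bX|T,U)\le I(\bX;U|T)&\le I(\bX;\Theta|T)+I(\bX;U|T,\Theta)\\
&\le I(\bX;\Theta|T)+\tfrac\rho2\mmse(\bX|T,\Theta).\qedhere
\end{align*}
\end{proof}

For a $b\times K$ matrix $O$ with $b\ge p$, and $0\le a<p$, define the matrix $\Phi_a(O)$ by
\[
\Phi_a(O)_{u,k}=\binom ba^{-1/2}\prod_{j\in u}O_{jk},\qquad u\subseteq[b],\ |u|=a,\ k\in[K].
\]

\begin{lemma}\label{lem:gram}
Suppose that $O$ has i.i.d.\ rows, that their second moment matrix $\Omega$ satisfies $\|\Omega\|\le C$, and that $\E O_{jk}^4\le C$. Then $\Phi=\Phi_a(O)$ satisfies $\E(\Phi^T\Phi)_{kl}^2\le C$ for all $k,l$. If $a\ge1$ and $K\le b^a$, then moreover $\E|\Phi^T\Phi|^2\le CK$.
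\end{lemma}

\begin{proof}
Let $\pi_m\le Cb^{-m}$ be the probability that two independent uniform $a$-subsets of $[b]$ share $m$ elements. Then
\begin{equation}\label{gram}
\E(\Phi^T\Phi)_{kl}^2=\sum_{m=0}^a\pi_m\big(\E O_{1k}^2O_{1l}^2\big)^m\Omega_{kl}^{2(a-m)}.
\end{equation}
This is bounded. For $a\ge1$ it is at most $C(\Omega_{kl}^2+b^{-a})$, whose sum over $k,l$ is at most $C(K+K^2b^{-a})$.
\end{proof}

We use this lemma through a truncation. Let $\Psi$ be a random matrix with $K$ columns and $\E|\Psi^T\Psi|^2\le CK$. For $\tau\ge1$, let $\Psi_\tau$ be obtained by setting to zero the singular values larger than $\sqrt\tau$. Then
\begin{equation}\label{trunc}
\|\Psi_\tau\|^2\le\tau,\qquad\E|\Psi|^2\le CK,\qquad\E|\Psi-\Psi_\tau|^2\le CK/\tau .
\end{equation}
Note also that $\E|NX|^2\le L\,\E|N|^2$ whenever $X\sim P$ is independent of the random matrix $N$.

\subsection{Coupling with an independent copy}

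\begin{lemma}\label{lem:coupling}
For $\Theta$ as in Theorem~\ref{th:conc}, there is a pair $(\bX^*,D^*)$, distributed as $(\bX,D)$ and independent of $\Theta$, such that
$\E|\bX-\bX^*|^2+\E|D-D^*|^2\le C\rho^4nK$.
\end{lemma}

\begin{proof}
We couple the rows one after the other, as in \cite{Marton}. Let $\nu_j$ be the conditional law of $X_j$ given $(\Theta,X_{<j})$. Given $(\Theta,X_{\le j})$, use fresh randomness to draw $X_j^*$ according to an optimal coupling of $\nu_j$ and $P$. The law of $X_j$ given $(\Theta,X_{<j},X^*_{<j})$ is still $\nu_j$. So $X_j^*$ has law $P$ and is independent of $(\Theta,X_{<j},X_{<j}^*)$. It follows that $\bX^*$ is independent of $\Theta$, and that each hybrid
\[
\bX^{[j]}=(X_1,\dots,X_j,X^*_{j+1},\dots,X^*_n)
\]
has law $P^{\otimes n}$. Since $\sum_j\E\KL(\nu_j|P)=I(\Theta;\bX)\le C\eps nK$, hypothesis (H2) and Jensen's inequality give $\E|\bX-\bX^*|^2\le C\sqrt\eps\,nK$.

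Next consider the noise $N=(\bZ,\widetilde\bZ)$. Its conditional law given $(\Theta,\bX)$ has mean relative entropy $I(\Theta;N|\bX)\le C\eps nK$ with respect to the standard Gaussian. Talagrand's inequality $W_2^2\le2\KL$ for the Gaussian measure \cite{Talagrand} yields a standard Gaussian $N^*$, independent of $(\Theta,\bX,\bX^*)$, with $\E|N-N^*|^2\le C\eps nK$. Let $D^*$ be the data built from $(\bX^*,N^*)$.

It remains to compare $\bW^{(s)}(\bX)$ with $\bW^{(s)}(\bX^*)$. We telescope along the hybrids. Let $O^j$ consist of the $n-1$ rows that $\bX^{[j]}$ and $\bX^{[j-1]}$ have in common. Each coordinate of $\bW^{(s)}$ changes in at most $s$ steps, so
\[
|\bW^{(s)}(\bX)-\bW^{(s)}(\bX^*)|^2\le s\lambda_s\sum_{j=1}^n\big|\Phi_{s-1}(O^j)(X_j-X_j^*)\big|^2 .
\]
The rows of $O^j$ are i.i.d., and each of $X_j$ and $X_j^*$, taken separately, is independent of $O^j$. Also $K\le(n-1)^{s-1}$. By Lemma~\ref{lem:gram} and \eqref{trunc}, the right-hand side has expectation at most
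\[
C\big(\tau\,\E|\bX-\bX^*|^2+nK/\tau\big).
\]
Take $\tau=\eps^{-1/4}$ and recall that $\rho^4=\eps^{1/4}$.
\end{proof}

\subsection{Proof of Theorem~\ref{th:conc}}

For random $n\times K$ matrices, write $\mathbf a\approx\mathbf b$ if $\E|\mathbf a-\mathbf b|^2\le CnK\gamma(r)^2$. Let $\bmm=\E[\bX|D]$, with rows $m_j$.

\emph{Thermal fluctuations.} We have $I(\bX;\bX',\Theta|D)=I(\bX;\Theta|\bX',D)\le C\eps nK$. Lemma~\ref{lem:pin} and (G1) give
\[
\mmse(\bX|D,\bX',\Theta)\ge nK\big(e(r+\rho)-C\rho\big).
\]
By Pythagoras' theorem, $\E[\bX|D,\bX',\Theta]\approx\bmm$. In the same way $\E[\bX'|D,\Theta]\approx\bmm$. Condition first on $(D,\bX',\Theta)$, then on $(D,\Theta)$, and use the Cauchy--Schwarz inequality. This gives
\begin{equation}\label{thermal}
\sum_j\E X_j^TAX_j'=\sum_j\E m_j^TAm_j+O(nK\gamma(r)).
\end{equation}

\emph{Quenched fluctuations.} Take $(\bX^*,D^*)$ from Lemma~\ref{lem:coupling} and let $\bmm^*=\E[\bX^*|D^*]$. As $\bmm^*$ is independent of $A$, we have $\sum_j\E\,m_j^{*T}Am_j^*=n\E\Tr(AS)$. By \eqref{thermal}, it suffices to prove $\bmm\approx\bmm^*$. We compare both to
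\[
\bmm^\circ=\E[\bX|D^\circ],\qquad D^\circ=D+\rho G,
\]
where $G$ is standard Gaussian and independent of everything else.

The data $D^\circ$ are equivalent to $D_r$ with all SNRs multiplied by $\kappa=(1+\rho^2)^{-1}\ge\frac12$. Use (G1) to split $D_{r-2\rho}$ into two observations $T,T'$ that carry fractions $\kappa$ and $1-\kappa\le\rho^2$ of its SNRs. Then $I(\bX;T'|T)\le C\rho^2nK$. With $U$ as in Lemma~\ref{lem:pin}, the pair $(T,U)$ has smaller SNRs than $D^\circ$, because $\kappa(r-2\rho)+\rho\le\kappa r$. That lemma therefore gives
\begin{equation}\label{degraded}
\mmse(\bX|D^\circ)\le\mmse(\bX|T,U)\le nK\big(e(r-2\rho)+C\rho\big).
\end{equation}
Since $\bmm=\E[\bX|D,D^\circ]$, Pythagoras' theorem yields $\bmm\approx\bmm^\circ$.

We now view $\bmm^\circ$ as an estimator of $\bX^*$. By \eqref{degraded} and Lemma~\ref{lem:coupling},
\[
\E|\bX^*-\bmm^\circ|^2\le nK\big(e(r-2\rho)+C\rho\big),\qquad\text{while}\qquad\E|\bX^*-\bmm^*|^2=nKe(r).
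\]
Given $D^*$, observing $D^\circ$ amounts to observing $D-D^*+\rho G$. Hence
\[
I(\bX^*;D^\circ|D^*)\le\frac{\E|D-D^*|^2}{2\rho^2}\le C\rho^2nK,
\]
and Lemma~\ref{lem:pin} gives $\mmse(\bX^*|D^*,D^\circ)\ge nK(e(r+\rho)-C\rho)$. So $\bmm^\circ$ and $\bmm^*$ are two functions of $(D^*,D^\circ)$ whose errors are within $CnK\gamma(r)^2$ of the optimum. By Pythagoras' theorem once more,
\[
\bmm^\circ\approx\E[\bX^*|D^*,D^\circ]\approx\bmm^* .
\]
Thus $\bmm\approx\bmm^*$. \hfill$\square$

\section{Time-derivative of the interpolating free entropy}\label{sec:derivative}

We prove Proposition~\ref{prop:derivative}, keeping the notation of Section~\ref{sec:conc}. Fix $r\in[2\rho,1]$ and an order $s\in\{p_0,\dots,p\}$. Define
\[
T_a=\sum_{k,l=1}^KS_{kl}^{s-a}\ \E\prod_{j=1}^aX_{jk}X'_{jl},\qquad0\le a\le s,
\]
with the convention $S_{kl}^0=1$. The pairs $(X_j,X_j')$ are exchangeable. By \eqref{derivatives}, order $s$ therefore contributes $(1+O(1/n))\frac{\lambda_s}{2s}T_s$ to $-\partial_tf$. It contributes $\frac{\lambda_s}{2s}T_0$ to $H(S)$. We compare $T_{a+1}$ with $T_a$ for each $a<s$.

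Let $b=p\lceil\eps n\rceil$. Since $\eps n\ge1$, we have $p\le b\le2p\eps n\le n/2$ and $K\le b^{s-1}$. Let $O$ and $O'$ be the first $b$ rows of $\bX$ and $\bX'$, with independent standard Gaussians added to all entries. Then $\Theta=(O,O')$ satisfies
\[
I(\Theta;\bX,\bX',D)\le b\Tr\Sigma\le2pL\,\eps nK .
\]
Write $S^{\circ(s-1-a)}=V^TV$, where $V$ is a row of ones if $a=s-1$. Let $\Psi$ be the matrix whose $k$th column is the tensor product of the $k$th columns of $V$ and $\Phi_a(O)$. Define $\Psi'$ from $O'$ in the same way, and set
\[
A=\Psi^T\Psi'=S^{\circ(s-1-a)}\circ\big(\Phi_a(O)^T\Phi_a(O')\big).
\]
The matrix $A$ is affine in each row of $O$ and of $O'$, so the added noise averages out. By exchangeability,
\begin{equation}\label{identities}
\E\Tr(AS)=T_a,\qquad\E X_j^TAX_j'=T_{a+1}\quad\text{for every }j>b .
\end{equation}

We claim that $\E|\Psi^T\Psi|^2\le CK$. For $a=s-1$ this is the second assertion of Lemma~\ref{lem:gram}. For $a<s-1$, the first assertion gives the bound $C\sum_{k,l}S_{kl}^{2(s-1-a)}\le CK$. So \eqref{trunc} applies to $\Psi$ and $\Psi'$. The matrix $A_\tau=\Psi_\tau^T\Psi'_\tau$ is a function of $\Theta$, has norm at most $\tau$, and satisfies
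\[
A-A_\tau=(\Psi-\Psi_\tau)^T\Psi'+\Psi_\tau^T(\Psi'-\Psi'_\tau).
\]
For $j>b$, the row $X_j$ is independent of $\Psi$ and the row $X_j'$ is independent of $\Psi'$. By the Cauchy--Schwarz inequality, both quantities in \eqref{identities} are $O(K)$, and they change by $O(K/\sqrt\tau)$ when $A$ is replaced by $A_\tau$. For $j\le b$ we simply use $|\E X_j^TA_\tau X_j'|\le\tau LK$.

Theorem~\ref{th:conc}, applied to $A_\tau/\tau$, now gives
\[
|T_{a+1}-T_a|\le CK\big(\tau^{-1/2}+\tau\gamma(r)+\tau\eps\big).
\]
Sum over $a$ and $s$, integrate over $r\in[2\rho,1]$ using \eqref{gamma}, and choose $\tau=\eps^{-1/48}$. The result is $O(K\eps^{1/96})$. The interval $[0,2\rho]$ contributes $O(K\rho)$, and the factors $1+O(1/n)$ contribute $O(K\eps)$. As $\eta^2=\eps^{1/96}$, the proposition follows. \hfill$\square$

\section{Priors with i.i.d.\ entries}\label{sec:iid}

In this section $P=P_0^{\otimes K}$, constants may depend on $P_0$, and we write $J_K$ for $J$. By Appendix~\ref{app:diag} we can work with $J_K$ instead of $I(\bX;\bY)$.

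By the chain rule, $J_K-J_{K-1}$ is the mutual information between the first column and the data. Every further column adds independent noise to this channel. So $J_K$ is concave in $K$, and \emph{$J_K/K$ is nonincreasing}.

\subsection{Reduction to rank one}

The following proposition contains the ``if'' part of Theorem~\ref{th:iid}.

\begin{proposition}\label{prop:iid}
In the model \eqref{mixed}, if $\mu=0$ and $K=o(n^{p_0-1})$, then $J_K/(nK)\to\cI(P_0)$.
\end{proposition}

\begin{proof}
Suppose first that $P_0$ has bounded support, so that (H1) and (H2) hold uniformly in $K$. By \eqref{link} and Theorems~\ref{th:lower} and~\ref{th:upper} at rank one, $J_K/(nK)\le J_1/n\to\cI(P_0)$.

For the opposite bound, monotonicity allows us to increase $K$, so we assume $K\to\infty$. The matrix $S$ in \eqref{upper} is invariant under permutations of the $K$ coordinates. Call its diagonal entry $q$ and its off-diagonal entry $q'$. From $0\preceq S\preceq vI$ we get $|q'|\le v/(K-1)$, whence $H(S)\le KH(q)+C$. Restricting the infimum in \eqref{upper} to multiples of the identity gives $f_n/K\le\cF(P_0)+o(1)$. Conclude with \eqref{link}.

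In general, replace each entry $x$ of $\bX$ by $\hat x=x1_{|x|\le m}-\E[x1_{|x|\le m}]$. The columns are independent and centered, so
$\E|\bW(\bX)-\bW(\hat\bX)|^2\le CnK\,\E(x-\hat x)^2$.
By (G3), the change in $J_K/(nK)$ tends to zero as $m\to\infty$, uniformly in $n$ and $K$. By (G3) again, the functions $\psi$ converge locally uniformly. Appendix~\ref{app:convex} writes $\cF$ as a supremum over $q\in[0,v]$ for all these laws, so the values of $\cI$ converge as well.
\end{proof}

\subsection{Failure at the critical rank}

We prove the ``only if'' part of Theorem~\ref{th:iid}. Rescaling $\lambda$, we take $v=1$. Let $i_K(R)=I(X;\sqrt RX+Z)$.

\begin{lemma}\label{lem:strict}
There is $c=c(P_0,\lambda)>0$ such that, for all $K$, all $\kappa\in(0,\lambda]$ and all symmetric $A$ with $\|A\|\le1$,
\[
i_K\big(\kappa(I+A)\big)\le Ki_1(\kappa)+\kappa\,i_1'(\kappa)\Tr A-c\kappa^2|A|^2 .
\]
\end{lemma}

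\begin{proof}
Consider an observation $U$ of $X$ with SNR $\kappa(I+xA)\preceq2\lambda I$, where $0\le x<1$, and let $M$ be the conditional covariance. By (G1), a further observation completes $U$ into $K$ scalar channels with SNR $2\lambda$. Let $v_k>0$ be the conditional variances in these scalar channels. The law of total variance gives $M\succeq V$, where $V$ is diagonal with entries $V_k=\E[v_k|U]$.

Choose $\delta=\delta(P_0,\lambda)>0$ with $\mathbb P(v_k<2\delta)\le1/8$. If $V_k<\delta$ then $\mathbb P(v_k<2\delta\,|\,U)\ge1/2$. Thus $\mathbb P(V_k<\delta)\le1/4$, and $\E V_kV_l\ge\delta^2/2$ for all $k,l$. It follows that
\[
\E\Tr(AMAM)\ge\E\Tr(AVAV)\ge\tfrac12\delta^2|A|^2 .
\]
The gradient of $i_K$ at $\kappa I$ is $i_1'(\kappa)I$. Conclude by (G2) and Taylor's formula.
\end{proof}

Recall that $J_K/K$ is nonincreasing and that $J_1/n\to\cI(P_0)$. It therefore suffices to show that, for every small $\alpha>0$ and $K=\lceil\alpha n^{p-1}\rceil$,
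\begin{equation}\label{gap}
\liminf_{n\to\infty}\frac{KJ_1-J_K}{nK}>0 .
\end{equation}
Fix $\theta\in(0,\frac12)$ and $b=\lfloor\theta n\rfloor$. The constants below do not depend on $\alpha$ or $\theta$. Let $O$ be the last $n-b$ rows of $\bX$, and let $J_K'=I(\bX;\bW+\bZ|O)$. Expand $I(O;\bW+\bZ)=J_K-J_K'$ by the chain rule over the columns of $O$. By independence, each term increases if we condition on all the other columns of $\bX$. Hence
\begin{equation}\label{gap2}
J_K-J_K'\le K(J_1-J_1').
\end{equation}

Put $\Phi=\Phi_{p-1}(O)$, $d=\binom{n-b}{p-1}$ and $\kappa=\lambda(p-1)!\,d/n^{p-1}$, which lies in $[2^{-p}\lambda,\lambda]$ for large $n$. Given $O$, the entries with exactly one index in $[b]$ form $b$ independent linear channels with SNR $\kappa\Phi^T\Phi$. At most $C\theta^2n^p$ entries have two or more indices in $[b]$, and each carries at most $CK/n^{p-1}$ nats. By \eqref{gram}, the columns $\Phi_k$ satisfy $\E(|\Phi_k|^2-1)^2=O(1/n)$. Therefore
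\begin{equation}\label{gap3}
J_K'\le b\,\E\,i_K(\kappa\Phi^T\Phi)+C\theta^2nK,\qquad J_1'\ge b\big(i_1(\kappa)-o(1)\big).
\end{equation}

Let $N$ be the off-diagonal part of $\Phi^T\Phi$. The $\Phi_k$ are i.i.d.\ with $\E\Phi_k\Phi_k^T=I/d$. Moreover $\E(\Phi_1^T\Phi_2)^4\le C/d^2$, since a nonzero term in its expansion involves at most $2(p-1)$ distinct rows. So, for $\alpha\le1$ and large $n$,
\[
\E\Tr N^2=\frac{K(K-1)}d\ge\frac{\alpha K}2,\qquad\E\Tr N^4\le\frac{K^4}{d^3}+\frac{CK^3}{d^2}+\frac{CK^2}{d^2}\le C\alpha^2K .
\]
Let $A$ be obtained from $N$ by setting to zero the eigenvalues outside $[-1,1]$. The trace norm of $N-A$ is at most $\Tr N^4$. So is $|\Tr A|$, because $\Tr N=0$. Also $|A|^2\ge\Tr N^2-\Tr N^4$. By (G2), $i_K$ is $\frac12$-Lipschitz for the trace norm. Lemma~\ref{lem:strict} then gives, for some $c'>0$,
\[
\E\,i_K(\kappa\Phi^T\Phi)\le K\big(i_1(\kappa)-c'\alpha+C\alpha^2+o(1)\big).
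\]
With \eqref{gap2} and \eqref{gap3}, the left-hand side of \eqref{gap} is at least $\theta(c'\alpha-C\alpha^2)-C\theta^2$. This is positive if $\alpha$ is small and $\theta$ is then chosen small. \hfill$\square$

\subsection{Non-centered entries: proof of Theorem~\ref{th:mean}}

Let $\bar w^{(s)}=(\bar w_u)_{|u|=s}$ be built from the centered entries $X_{jk}-\mu$. For $s\ge1$ it has mean zero and covariance $Kv^sI$. Let $E_s$ be the inclusion matrix, defined by $(E_sw)_u=\sum_{u'\subseteq u,\,|u'|=s}w_{u'}$ for $|u|=p$. Its row and column sums give $\|E_s\|^2\le Cn^{p-s}$. Up to a deterministic term, the signal of the pure model is
\begin{equation}\label{expansion}
\sqrt{\frac{\lambda(p-1)!}{n^{p-1}}}\sum_{s=1}^p\mu^{p-s}E_s\bar w^{(s)} .
\end{equation}
Let $\Pi_s$ be the orthogonal projector onto the vectors $w$ such that $\sum_{u\supset u'}w_u=0$ for every $(s-1)$-set $u'$. Its corank is at most $n^{s-1}$. We use the eigenspace decomposition of the Johnson scheme \cite[Chapter 6]{GM}: for $n\ge2p$, the ranges of the $E_s\Pi_s$ are mutually orthogonal, and $|E_s\Pi_sw|^2=\binom{n-2s}{p-s}|\Pi_sw|^2$.

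Inserting the projectors $\Pi_s$ in \eqref{expansion} changes it by $O(\sqrt K)$ in $L^2$. The result is an isometric image of $(c_s\Pi_s\bar w^{(s)})_{s=1}^p$, where
\[
c_s^2=\big(1+O(1/n)\big)\frac{\lambda_s(s-1)!}{n^{s-1}},\qquad\lambda_s=\lambda\binom{p-1}{s-1}\mu^{2(p-s)} .
\]
Removing the projectors and the factors $1+O(1/n)$ is another change of $O(\sqrt K)$ in $L^2$. All these signals have norm $O(\sqrt{nK})$ in $L^2$. By (G3), $J_K$ is within $O(K\sqrt n)$ of the mutual information of the centered model \eqref{mixed} with orders $1,\dots,p$ and weights $\lambda_s$.

An order $s\le h$ carries at most $n^s\ln(1+CK/n^{s-1})$ nats. This is $o(nK)$ because $K/n^{s-1}\to\infty$, so we may discard these orders. What remains is the model with $p_0=h+1$, whose function $H$ at rank one is $\xi$. Proposition~\ref{prop:iid} and Appendix~\ref{app:convex} complete the proof. \hfill$\square$

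\section{Conclusion and discussion for the critical rank}\label{sec:discussion}

The fixed-rank formula for symmetric tensor estimation holds, for even and odd orders, whenever the factors have a vanishing number of parameters per observed entry. Theorem~\ref{th:iid} shows that it cannot be extended further.

We do not determine the limit when $K\sim\alpha n^{p-1}$. For bounded centered i.i.d.\ entries, the argument of Proposition~\ref{prop:iid} shows that the deviation from the rank-one formula vanishes as $\alpha\to0$. At fixed $\alpha$, however, the test matrices of Section~\ref{sec:derivative} require a positive fraction of the rows, and Theorem~\ref{th:conc} no longer gives a vanishing error. The intermediate scales $K\asymp n^h$ in Theorem~\ref{th:mean} are also open.

Hypothesis (H2) enters only through Lemma~\ref{lem:coupling}, and we do not know whether it can be dropped. We have not tried to optimize the exponent in Theorem~\ref{th:main}.

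\appendix

\section{The variational formula when \texorpdfstring{$H$}{H} is convex}\label{app:convex}

Suppose that $H$ is convex on $\cS$, as it is when all orders are even or when $K=1$. Set
\[
\phi(S)=\psi(2\nabla H(S))-\Tr\big(S\nabla H(S)\big)+H(S).
\]
We show that $\cF(P)=\sup_{0\preceq S\preceq\Sigma}\phi(S)=\sup_{S\in\cS}\phi(S)$. In the pure model this is \eqref{supformula}.

Choosing $R=2\nabla H(S)$ in \eqref{formula} gives $\cF(P)\le\sup_{0\preceq S\preceq\Sigma}\phi(S)$. Conversely, let $S\in\cS$, $R=2\nabla H(S)$ and $S'=2\nabla\psi(R)\in\cS$. As $\psi$ is convex, the infimum in \eqref{formula} at $S'$ is attained at $R$. As $H$ is convex, $H(S')\ge H(S)+\frac12\Tr(R(S'-S))$. Hence
\[
\cF(P)\ge\psi(R)-\tfrac12\Tr(RS')+H(S')\ge\phi(S).
\]

\section{Entries with repeated indices}\label{app:diag}

Assume either (H1), or $P=P_0^{\otimes K}$ with a finite $(2p)$th moment. Let $\sigma_i^2$ be the variance of $\sum_kX_{i_1k}\cdots X_{i_pk}$. In the pure model, the chain rule and the capacity bound for the Gaussian channel give
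\[
0\le I(\bX;\bY)-J\le\frac12\sum_i\ln\big(1+Cn^{1-p}\sigma_i^2\big),
\]
where the sum runs over the $O(n^{p-1})$ tuples with a repeated index. For a product prior $\sigma_i^2\le CK$, and the sum is $O(K)$.

Under (H1), suppose first that some index appears exactly once in $i$. Averaging over the corresponding row gives $\sigma_i^2\le\Tr(\Sigma B)$, where $B\succeq0$ is the second moment matrix of the product of the remaining factors. The diagonal of $B$ is bounded, so $\sigma_i^2\le CK$ and these tuples contribute $O(K)$.

There are $O(n^{p/2})$ other tuples, and they satisfy $\sigma_i^2\le CK^2$. Since $\ln(1+x)\le\sqrt x$, they contribute $O(n^{p/2}\,Kn^{(1-p)/2})=O(K\sqrt n)$.

\end{document}
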